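\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\sheet}[2]{{\stackrel{{#1}}{{#2}}}{}}
\newcommand{\T}{\mathrm{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Resolvents and affine Lie--Poisson systems]
{A resolvent proof of the affine Lie--Poisson relations for quantum networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chekhov showed that closing a planar directed network on a disc into an annulus produces a solution of the $RTT$ relation with a spectral parameter and, under an invertibility condition, a realization of the quantum loop algebra. We give a short proof of both theorems. Once the transport matrix is bordered by zeros, the generating series become expansions of one corner block of its resolvent, and all the relations follow from one quadratic identity for a Hecke generator. The proof uses no induction and no commutation relations between the blocks of the transport matrix.
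\end{abstract}

\maketitle

\section{Introduction and known facts}

In \cite{ChSh}, Chekhov and Shapiro computed the algebra of quantum transport matrices of directed networks on a disc. The faces of a network carry $q$-commuting cluster variables, and the entry $\mathcal M_{ij}$ of the transport matrix is the signed sum of the Weyl-ordered weights of paths from the $j$th source to the $i$th sink. For $q\in\mathbb C\setminus\{0\}$, set $h:=q-q^{-1}$ and write the trigonometric $R$-matrix as
\begin{equation}\label{R}
R=I+\sum_{j\le i}c_{ij}\,e_{ij}\otimes e_{ji},\qquad c_{ii}=q-1,\qquad c_{ij}=h\ \text{ for } j<i .
\end{equation}
We need one fact about networks, which is also the starting point of \cite{Ch}.

\medskip\noindent
{\bf Theorem} \cite{ChSh}. {\it Suppose that the sources of a planar directed network, with or without cycles, lie on one arc of the boundary of the disc and the sinks lie on the complementary arc. Number the sources clockwise and the sinks counterclockwise. Then}
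\begin{equation}\label{RMM}
R\,\sheet{1}{\mathcal M}\sheet{2}{\mathcal M}=\sheet{2}{\mathcal M}\sheet{1}{\mathcal M}\,R .
\end{equation}

Joining the first $m$ sinks to the last $m$ sources gives a network on an annulus. Chekhov \cite[Theorem~2.3]{Ch} proved that its transport matrix $T(u)$ satisfies
\begin{equation}\label{RTT}
R(u,v)\,\sheet{1}{T}(u)\sheet{2}{T}(v)=\sheet{2}{T}(v)\sheet{1}{T}(u)\,R(u,v),
\qquad R(u,v):=uR^{-\T}-vR .
\end{equation}
When the $m\times m$ block of $\mathcal M$ between the joined sources and sinks is invertible, he extended $T(u)$ to a pair $T^\pm(u)$ realizing the quantum loop algebra \cite[Theorem~3.3]{Ch}. The semiclassical form of (\ref{RTT}) is due to Gekhtman, Shapiro, and Vainshtein \cite{GSV}, and a version for double brackets is due to Arthamonov, Ovenhouse, and Shapiro \cite{AOS}.

The only proof of the quantum theorems that we know is that of \cite{Ch}. (We refer to the arXiv version throughout.) It starts from ten relations between the four blocks of $\mathcal M$ and cancels separately the terms containing the lower-left block. It then uses one induction for the relation between $T^+$ and $T^+$ and another for that between $T^+$ and $T^-$. The relation between $T^-$ and $T^-$ is checked there at low levels, and its general proof is omitted because of its length.

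The goal of this note is to obtain all these relations from a single short calculation. We border $\mathcal M$ by zeros to get a square matrix $N$, which again satisfies (\ref{RMM}). Up to scalar factors, $T^+$ and $T^-$ are the expansions at infinity and at zero of a corner of $(u-N)^{-1}$. A product of two such corners is a corner of the inverse of a quadratic polynomial $F(u,v)$. We can therefore check the $R$-matrix relation on $F(u,v)$ itself, where there are no series to compare.

Several ingredients come from earlier work. Moving the outer factors of a product to its two ends, at the cost of inserting $R$ and $R^\T$, is a step of the proof in \cite{Ch}. The identity for $F(u,v)$ is, up to notation, the one behind the evaluation morphism for the braided Yangians of Gurevich and Saponov \cite{GS}; see also \cite{IO} for related identities in the affine Hecke algebra. Corners of inverse matrices are used in Olshanski's centralizer construction \cite{Molev} and in its $q$-analogue \cite{HM}. There the matrix being inverted already solves an $RTT$ relation with a spectral parameter, which $u-N$ in general does not. Adjoining inputs and outputs to the state space, as the bordering does, is a familiar device in linear systems theory. Our contribution is the reduction of Chekhov's theorems to this one identity. Everything after (\ref{RMM}) is proved below.

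\section{The bordered transport matrix and its resolvent}

\subsection{Algebra of the bordered matrix}

Let $Q$ be an associative unital $\mathbb C$-algebra, and let $\mathcal M$ be any $(m+n_2)\times(n_1+m)$ matrix over $Q$ satisfying (\ref{RMM}). The transport matrix of a network with $n_1+m$ sources separated from $m+n_2$ sinks is an example. We write
$$
\mathcal M=\begin{pmatrix}M_{11}&M_{12}\\ M_{21}&M_{22}\end{pmatrix},
\qquad\text{with $M_{12}$ of size $m\times m$.}
$$

{\bf Conventions.} We put $\sheet{1}{X}=X\otimes I$ and $\sheet{2}{X}=I\otimes X$, and we multiply entries in the order in which the matrices are written. The sizes of $I$, $R$, and the permutation matrix $P$ are determined by the context. We have $P\sheet{1}{X}=\sheet{2}{X}P$ and $R^\T=PRP$. Inverses are two-sided.

It is convenient to work with $S:=PR$. By (\ref{R}),
\begin{equation}\label{S}
S(e_j\otimes e_j)=q\,e_j\otimes e_j,\qquad
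S=\begin{pmatrix}h&1\\1&0\end{pmatrix}\ \text{ on }\ \langle e_j\otimes e_l,\ e_l\otimes e_j\rangle,\quad j<l .
\end{equation}
Hence $S$ is symmetric and satisfies the Hecke relation $S-S^{-1}=h$. It follows that $R^{-\T}=PS^{-1}=R-hP$ and
$$
S(u,v):=PR(u,v)=uS^{-1}-vS .
$$
Multiplied by $P$ on the left, relations (\ref{RMM}) and (\ref{RTT}) become
\begin{equation}\label{braided}
S\,\sheet{1}{\mathcal M}\sheet{2}{\mathcal M}=\sheet{1}{\mathcal M}\sheet{2}{\mathcal M}\,S,
\qquad
S(u,v)\,\sheet{1}{T}(u)\sheet{2}{T}(v)=\sheet{1}{T}(v)\sheet{2}{T}(u)\,S(u,v).
\end{equation}

We split $n_1+m+n_2$ indices into three consecutive groups $n_1|m|n_2$ and define
$$
N:=\begin{pmatrix}0&0&0\\ M_{11}&M_{12}&0\\ M_{21}&M_{22}&0\end{pmatrix},\qquad
\iota:=\begin{pmatrix}I\\0\\0\end{pmatrix},\qquad
\pi:=\begin{pmatrix}0&0&I\end{pmatrix}.
$$
Thus $\iota$ is the inclusion of the first group of coordinates and $\pi$ is the projection onto the last.

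\begin{lemma}\label{lm:N}
We have
\begin{gather}
S\,\sheet{1}{X}\sheet{2}{X}=\sheet{1}{X}\sheet{2}{X}\,S\quad\text{for } X=N,\ \iota,\ \pi,\label{SXX}\\
\sheet{2}{\pi}\,\sheet{1}{N}R=\sheet{1}{N}\,\sheet{2}{\pi},\qquad
R^\T\sheet{2}{N}\,\sheet{1}{\iota}=\sheet{1}{\iota}\,\sheet{2}{N}.\label{exchange}
\end{gather}
\end{lemma}

\begin{proof}
Formula (\ref{S}) depends only on the relative order of the indices. So (\ref{SXX}) holds when $X$ is the inclusion of a set of consecutive coordinates and, by transposition, when $X$ is the projection onto such a set. This covers $\iota$ and $\pi$. Next, $N=\phi\mathcal M\psi$ for such an inclusion $\phi$ and such a projection $\psi$. These are numerical matrices, so $\sheet{1}{N}\sheet{2}{N}=(\phi\otimes\phi)\sheet{1}{\mathcal M}\sheet{2}{\mathcal M}(\psi\otimes\psi)$, and $S$ passes through each of the three factors.

To prove (\ref{exchange}), we use (\ref{R}):
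$$
\sheet{2}{\pi}\,\sheet{1}{N}(R-I)=\sum_{j\le i}c_{ij}\,Ne_{ij}\otimes\pi e_{ji},\qquad
(R^\T-I)\sheet{2}{N}\,\sheet{1}{\iota}=\sum_{j\le i}c_{ij}\,e_{ji}\iota\otimes e_{ij}N .
$$
If $\pi e_{ji}\ne0$, then $j$ is in the last group, hence so is $i$, and $Ne_{ij}=0$. If $e_{ji}\iota\ne0$, then $i$ is in the first group, hence so is $j$, and $e_{ij}N=0$. Both sums therefore vanish.
\end{proof}

\subsection{The quadratic identity and the corner of the resolvent}

\begin{lemma}[cf.\ \cite{GS}]\label{lm:F}
Let $S$ and $B$ be elements of an associative algebra with $S-S^{-1}=h$ and $SB^2=B^2S$, and let $u,v$ be central. Then $F(u,v):=(v-SB)(u-BS)$ satisfies
$$
S(u,v)\,F(u,v)=F(v,u)\,S(u,v).
$$
\end{lemma}

\begin{proof}
We have $F(u,v)=(uv+SB^2S)-(uSB+vBS)$. The first bracket is symmetric in $u$ and $v$ and commutes with $S$. For the second bracket, we compare
\begin{align*}
(uS^{-1}-vS)(uSB+vBS)&=u^2B-v^2SBS+uv\,(S^{-1}BS-S^2B),\\
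(vSB+uBS)(uS^{-1}-vS)&=u^2B-v^2SBS+uv\,(SBS^{-1}-BS^2).
\end{align*}
Since $S^{-1}=S-h$ and $S^2=1+hS$, both coefficients of $uv$ equal $SBS-B-h(SB+BS)$.
\end{proof}

The next statement contains both of Chekhov's theorems.

\begin{proposition}\label{pr:main}
Let $\mathcal K\supset Q$ be an algebra with central invertible elements $u$ and $v$. Suppose that $w-M_{12}$ and $w-\sheet{1}{N}R$ are invertible over $\mathcal K$ for $w=u,v$. Then
\begin{equation}\label{transfer}
\mathcal T(w):=M_{21}+M_{22}(w-M_{12})^{-1}M_{11}
\end{equation}
satisfies $R(u,v)\sheet{1}{\mathcal T}(u)\sheet{2}{\mathcal T}(v)=\sheet{2}{\mathcal T}(v)\sheet{1}{\mathcal T}(u)R(u,v)$.
\end{proposition}

\begin{proof}
The matrix $w-N$ is block lower triangular with invertible diagonal blocks. The first block column of its inverse consists of $w^{-1}I$, $w^{-1}(w-M_{12})^{-1}M_{11}$, and
$$
\pi(w-N)^{-1}\iota=w^{-2}\,\mathcal T(w).
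$$
Put $B:=\sheet{1}{N}P$. Then
$$
B^2=\sheet{1}{N}\sheet{2}{N},\qquad BS=\sheet{1}{N}R,\qquad SB=R^\T\sheet{2}{N},
$$
so Lemma~\ref{lm:F} applies by (\ref{SXX}). The matrix $w-BS$ is invertible by assumption, and hence so is its conjugate $w-SB$. By (\ref{exchange}), we have $\sheet{2}{\pi}(u-BS)=(u-\sheet{1}{N})\sheet{2}{\pi}$ and $(v-SB)\sheet{1}{\iota}=\sheet{1}{\iota}(v-\sheet{2}{N})$. Therefore
\begin{equation}\label{product}
\begin{aligned}
\sheet{1}{\pi}\sheet{2}{\pi}\,F(u,v)^{-1}\,\sheet{1}{\iota}\sheet{2}{\iota}
&=\sheet{1}{\pi}\sheet{2}{\pi}\,(u-BS)^{-1}(v-SB)^{-1}\,\sheet{1}{\iota}\sheet{2}{\iota}\\
&=\sheet{1}{\pi}(u-\sheet{1}{N})^{-1}\,\sheet{1}{\iota}\ \sheet{2}{\pi}\,(v-\sheet{2}{N})^{-1}\sheet{2}{\iota}
=(uv)^{-2}\,\sheet{1}{\mathcal T}(u)\sheet{2}{\mathcal T}(v),
\end{aligned}
\end{equation}
and the same holds with $u$ and $v$ interchanged. Lemma~\ref{lm:F} gives
$$
S(u,v)\,F(u,v)^{-1}=F(v,u)^{-1}\,S(u,v).
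$$
We multiply this by $\sheet{1}{\pi}\sheet{2}{\pi}$ on the left and by $\sheet{1}{\iota}\sheet{2}{\iota}$ on the right. By (\ref{SXX}), these factors pass through $S(u,v)$, and (\ref{product}) turns the result into the second relation in (\ref{braided}) for $\mathcal T$.
\end{proof}

\subsection{The affine Lie--Poisson relations}

\begin{definition}
The transport matrices of the annulus are $T_0:=M_{21}$ and $T_k:=M_{22}M_{12}^{k-1}M_{11}$ for $k\ge1$. Their generating series is $T(u):=\sum_{k\ge0}T_ku^{-k}$.
\end{definition}

\begin{theorem}[{\cite[Theorem~2.3]{Ch}}]\label{th:A}
The series $T(u)$ satisfies (\ref{RTT}). In components, for all $k,p\ge0$,
\begin{equation}\label{components}
R\,\sheet{1}{T}_k\sheet{2}{T}_p+hP\sum_{r=1}^p\sheet{1}{T}_{k+r}\sheet{2}{T}_{p-r}
=\sheet{2}{T}_p\sheet{1}{T}_k\,R+h\sum_{r=1}^p\sheet{2}{T}_{p-r}\sheet{1}{T}_{k+r}\,P .
\end{equation}
\end{theorem}

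\begin{proof}
Take $\mathcal K=Q[[u^{-1},v^{-1}]][u,v]$ in Proposition~\ref{pr:main}. All the required inverses are geometric series, and $\mathcal T(w)=T(w)$. This proves (\ref{RTT}).

To pass to components, set $T_{-1}=0$ and $\Delta_X(k,p):=X\sheet{1}{T}_k\sheet{2}{T}_p-\sheet{2}{T}_p\sheet{1}{T}_kX$ for $X=R,P$. Since $R(u,v)=u(R-hP)-vR$, the coefficient of $u^{-k}v^{1-p}$ in (\ref{RTT}) reads
$$
\Delta_R(k,p)-\Delta_R(k+1,p-1)+h\,\Delta_P(k+1,p-1)=0 .
$$
The sum of these equalities over the pairs $(k,p),(k+1,p-1),\dots,(k+p,0)$ is (\ref{components}).
\end{proof}

\begin{remark}
Relation (\ref{components}) is stated in \cite{Ch} for $k\ge p$; this restriction is not needed.
\end{remark}

\section{The quantum loop algebra}

We now expand the same function (\ref{transfer}) at zero.

\begin{definition}
Series $T^+(u)=\sum_{k\ge0}T^+_ku^{-k}$ and $T^-(u)=\sum_{k\ge1}T^-_ku^k$ \emph{realize the quantum loop algebra} if, for all signs $\varepsilon,\eta\in\{+,-\}$,
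\begin{equation}\label{loop}
R(u,v)\,\sheet{1}{T}^\varepsilon(u)\sheet{2}{T}^\eta(v)=\sheet{2}{T}^\eta(v)\sheet{1}{T}^\varepsilon(u)\,R(u,v).
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem~3.3]{Ch}}]\label{th:loop}
If $M_{12}$ is invertible over $Q$, then the matrices
$$
T^+_k:=T_k\quad(k\ge0),\qquad T^-_k:=M_{22}M_{12}^{-k}M_{11}-\delta_{k,1}M_{21}\quad(k\ge1)
$$
realize the quantum loop algebra. In particular,
\begin{equation}\label{zero}
R\,\sheet{1}{X}\sheet{2}{Y}=\sheet{2}{Y}\sheet{1}{X}\,R
\quad\text{for } (X,Y)=(T^+_0,T^+_0),\ (T^-_1,T^+_0),\ (T^-_1,T^-_1),
\end{equation}
and for the first and third pairs the same holds with $R^{-\T}$ in place of $R$.
\end{theorem}

\begin{proof}
Given the signs, put $x=u^{-\varepsilon1}$ and $y=v^{-\eta1}$, and take $\mathcal K=Q[[x,y]][x^{-1},y^{-1}]$ in Proposition~\ref{pr:main}. Let $w$ be $u$ or $v$. If its sign is $+$, then the required inverses exist and $\mathcal T(w)=T^+(w)$, as before. If its sign is $-$, then
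$$
(w-M_{12})^{-1}=-\sum_{k\ge1}w^{k-1}M_{12}^{-k},\qquad\text{so}\qquad \mathcal T(w)=-w^{-1}T^-(w).
$$

In the latter case we must also invert $w-\sheet{1}{N}R$. With respect to the splitting $n_1|m|n_2$ of the first space, both $\sheet{1}{N}$ and $R$ are block lower triangular. The middle diagonal block $R'$ of $R$ is invertible because $R$ is. The diagonal blocks of $w-\sheet{1}{N}R$ are $w$, $w-\sheet{1}{M}_{12}R'$, and $w$. The middle one has an invertible constant term, so all three are invertible over $\mathcal K$, and so is $w-\sheet{1}{N}R$.

Proposition~\ref{pr:main} now gives (\ref{loop}), because the scalar factors $-w^{-1}$ are the same on its two sides. The three relations (\ref{zero}) are the coefficients of $v$, $uv$, and $uv^2$ in (\ref{loop}) for the signs $++$, $-+$, and $--$, respectively. Those with $R^{-\T}$ are the coefficient of $u$ for $++$ and of $u^2v$ for $--$.
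\end{proof}

For networks satisfying the groupoid condition $M_{21}=M_{22}M_{12}^{-1}M_{11}$, the matrix $T^-_1$ vanishes and the levels can be shifted.

\begin{corollary}[{\cite[Theorem~3.5]{Ch}}]
If $M_{12}$ is invertible and the groupoid condition holds, then $T^+_k:=M_{22}M_{12}^{k-1}M_{11}$, $k\ge0$, and $T^-_k:=M_{22}M_{12}^{-k-1}M_{11}$, $k\ge1$, satisfy all the conclusions of Theorem~\ref{th:loop}.
\end{corollary}

\begin{proof}
In terms of the series of Theorem~\ref{th:loop}, the new series are $T^+(u)$ and $u^{-1}T^-(u)$. A scalar factor does not affect (\ref{loop}), and the remaining relations were obtained from (\ref{loop}) alone.
\end{proof}

\section{Perspectives}

The proof uses the Hecke relation and the triangular form (\ref{R}) of the $R$-matrix. It does not use the Yang--Baxter equation, and it holds for every $q\ne0$. The standard passage from the quantum loop algebra to the twisted Yangian \cite[Sec.~3.1]{Ch} takes only (\ref{loop}) as input and is unchanged. In \cite{Ch}, relation (\ref{RTT}) is also interpreted as a cluster parameterization of a symplectic leaf. Like the proof there, ours establishes the commutation relations and does not compute the rank of the Poisson bracket.

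One question raised in \cite{Ch} is how to treat networks whose sources and sinks interlace. The order of the boundary vertices enters our argument through (\ref{RMM}) and Lemma~\ref{lm:N}, while Lemma~\ref{lm:F} does not refer to it. It would be interesting to find an analogue of the bordered matrix for such networks.

\end{document}
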